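\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cover{\mathcal{N}}
\def\cubes{\mathcal{Q}}
\def\BL{\mathcal{L}}
\def\dH{\dim_{\rm H}}
\def\dP{\dim_{\rm P}}
\def\dA{\dim_{\rm A}}
\def\dL{\dim_{\rm L}}
\def\dB{\dim_{\rm B}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{The dimensions that are additive on products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask which notions of fractal dimension satisfy $\dim(E\times F)=\dim E+\dim F$ for all sets. We show that every generalised limit $M$ gives rise to a dimension $\dim_M$, defined for arbitrary subsets of Euclidean spaces, that satisfies both this formula and Marstrand's slicing inequality. Our main theorem is the converse: every function between the Hausdorff and Assouad dimensions with these two properties is one of the $\dim_M$. In particular it is countably stable, does not increase under Lipschitz maps, and is at most the packing dimension. Without the slicing inequality we classify the additive dimensions on equi-homogeneous sets, where they correspond exactly to Banach limits. It follows that no Borel measurable function between the lower and Assouad dimensions satisfies the product formula.
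\end{abstract}

\section{Introduction}

In this paper we look for the notions of dimension that satisfy
\begin{equation}\label{product}
\dim(E\times F)=\dim E+\dim F
\end{equation}
for all sets $E$ and $F$. None of the usual ones does. The Hausdorff dimension satisfies only the inequality `$\ge$' (Besicovitch \& Moran \cite{BM}, Marstrand \cite{Marstrand}), and the packing, upper box-counting and Assouad dimensions only `$\le$' (see Tricot \cite{Tricot} and Fraser \cite{Fraser}). Strict inequality was exhibited for the box-counting dimension by Robinson \& Sharples \cite{RS} and for the Assouad dimension by Larman \cite{Larman}. Olson, Robinson \& Sharples \cite{ORS} obtained both failures from a single pair of generalised Cantor sets that branch at complementary scales.

Such examples leave open whether some other definition would do better. The only earlier positive result that we know of is due to van Frankenhuijsen \& Williams \cite{FW}, who take the limit defining the box-counting dimension along an ultrafilter. Their dimension satisfies \eqref{product} for bounded sets, but it gives the value $1$ to the rationals in $[0,1]$ and so is not countably stable. Our question is an instance of the inverse problem studied by Balka \& Keleti \cite{BK2}, following questions of Fraser and Rutar: given a list of properties, describe the dimensions that have them.

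We solve this problem for the product formula taken together with Marstrand's slicing inequality, which extends `$\ge$' from products to sets whose sections vary. Our main result (Theorem \ref{main}) is that the functions between the Hausdorff and Assouad dimensions with these two properties are precisely
\[
\dim_M E=\inf_{\nu}\ \sup_{x\in E}\ M\left[\frac{\log\nu(Q_n(x))}{\log 2^{-n}}\right].
\]
Here $\nu$ ranges over finite measures, $Q_n(x)$ is the dyadic cube of side $2^{-n}$ containing $x$, and $M$ is a generalised limit in $n$. No invariance or stability is assumed: these come out as consequences.

Without the slicing inequality we still obtain a complete description on the equi-homogeneous sets of \cite{ORS} (Theorem \ref{banach}). This shows that failures like those in \cite{ORS} occur for every Borel measurable dimension (Corollary \ref{nogo}). Measurability is the only one of the eight properties listed in \cite{BK2} that has to be given up: for suitable $M$ the dimension $\dim_M$ has the other seven (Theorems \ref{properties} and \ref{holder}).

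Several ingredients come from earlier work. With $\liminf$ or $\limsup$ in place of $M$, the formula above is Cutler's expression \cite{Cutler} for the Hausdorff or packing dimension. Our proof of the slicing inequality is a measure-theoretic form of the chain rule argument of Lutz \cite{Lutz}. Testing a set against a complementary Cantor set goes back to Bishop \& Peres \cite{BP} and Xiao \cite{Xiao}. The new step is a duality between the two axioms. Slicing bounds an unknown dimension above by $\dim_M$, and this bound, applied to a second set, combines with the product formula to give the matching lower bound.

\subsection{Counting covers}

By a \emph{set} we mean a non-empty subset of some $\R^d$, not necessarily measurable. Logarithms are to base $2$. We write $B_\delta(x)$ for a closed ball and $\cover(E,\delta)$ for the least number of $\delta$-balls that cover $E$. For $n\ge0$ we let $\cubes_n$ be the family of half-open dyadic cubes of side $2^{-n}$, and $N_n(E)$ the number of these that meet $E$. The side of a cube $Q$ is $\ell(Q)$.

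The upper box-counting dimension of a bounded set is $\dB E=\limsup_n n^{-1}\log N_n(E)$. The packing dimension $\dP E$ is the infimum of $\sup_j\dB E_j$ over countable covers of $E$ by bounded sets. The Assouad dimension $\dA E$ is the infimum of those $s$ for which, for some constant $C$,
\[
\cover(B_\delta(x)\cap E,\rho)\le C(\delta/\rho)^s\qquad\text{for all }x\in E,\ 0<\rho<\delta\le1 .
\]
The lower dimension $\dL E$ is the supremum of those $s$ for which the reverse inequality holds with some $C>0$. With $\dH$ denoting the Hausdorff dimension, we have $\dH\le\dP\le\dA$ for all sets and $\dL\le\dH$ for compact sets (see \cite{Fraser}).

\subsection{Product sets}

Let $D$ be a real-valued function defined on all sets, or on all compact sets. We call $D$ \emph{additive} if it satisfies \eqref{product}. For $E\subset\R^d\times\R^{d'}$ we write $E_x=\{y:(x,y)\in E\}$.

\begin{definition}
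A function $D$ defined on all sets satisfies the \emph{slicing inequality} if
\[
D(E)\ge D(A)+\inf_{x\in A}D(E_x)
\]
whenever $E\subset\R^d\times\R^{d'}$, $A\subset\R^d$, and $E_x\ne\emptyset$ for all $x\in A$.
\end{definition}

This is the form in which Marstrand \cite{Marstrand} proved the product inequality for the Hausdorff dimension.

\subsection{Means}

A \emph{mean} is a linear functional $M$ on bounded real sequences $(a_n)_{n\ge1}$ such that
\[
\liminf a_n\le M[a_n]\le\limsup a_n .
\]
Limits along free ultrafilters are examples. A \emph{Banach limit} is a mean $\BL$ with $\BL[a_{n+1}]=\BL[a_n]$ for every bounded sequence. We write $\bar a_n=(a_1+\dots+a_n)/n$.

\section{Equi-homogeneous sets and generalised Cantor sets}

Following \cite{ORS}, a compact set $F$ is \emph{equi-homogeneous} if there are constants $C$ and $0<c_2\le1\le c_1$ such that
\begin{equation}\label{equihom}
\sup_{x\in F}\cover(B_\delta(x)\cap F,\rho)\le C\inf_{x\in F}\cover(B_{c_1\delta}(x)\cap F,c_2\rho)
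\end{equation}
for $0<\rho<\delta\le1$ (see also \cite{HORS}). The covering numbers of such a set are governed by a single function.

\begin{definition}
A \emph{$d$-profile} is a function $f:\{0,1,2,\dots\}\to\mathbb Z$ with $f(0)=0$ whose increments $\Delta f(n)=f(n)-f(n-1)$ lie in $\{0,\dots,d\}$. Its \emph{complement} is the $d$-profile $f^c(n)=dn-f(n)$. A \emph{profile} is a $d$-profile for some $d$. A compact set $F$ \emph{has profile $f$} if, for some $C$,
\begin{equation}\label{hasprofile}
C^{-1}2^{f(n)-f(m)}\le\cover(B_{2^{-m}}(x)\cap F,2^{-n})\le C\,2^{f(n)-f(m)}
\end{equation}
for all $x\in F$ and $0\le m\le n$.
\end{definition}

A set that has a profile is clearly equi-homogeneous. The converse, and the second part of the next lemma, are essentially Corollary 2.4 and Lemma 1.5 of \cite{ORS}.

\begin{lemma}\label{profiles}
A compact equi-homogeneous set $F\subset\R^d$ has the $d$-profile $f(n)=\lfloor\log N_n(F)\rfloor-\lfloor\log N_0(F)\rfloor$. If $F$ and $G$ have profiles $f$ and $g$ then $F\times G$ has profile $f+g$.
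\end{lemma}

\begin{proof}
Let $R=\cover(F,\rho)/\cover(F,\delta)$, where $\rho\le\delta$. The $\delta$-balls centred on a maximal $\delta$-separated subset of $F$ cover $F$, and any $\rho$-ball meets boundedly many of them. So the average of $\cover(B_\delta(x)\cap F,\rho)$ over these centres is comparable to $R$.

Multiplying $\delta$ or $\rho$ by a constant changes $R$ by a bounded factor. Hence \eqref{equihom} bounds the supremum over $x$ above by a multiple of $R$. Applied at the scales $\delta/c_1$ and $\rho/c_2$, it bounds the infimum below by a multiple of $R$ (if $\rho/c_2\ge\delta/c_1$ then $R$ is bounded and this is trivial). This gives \eqref{hasprofile}, and $f$ is a $d$-profile because $N_n\le N_{n+1}\le2^dN_n$.

For the second claim, balls in a product contain, and are contained in, products of balls of comparable radius. Covering numbers in Euclidean space are multiplicative up to a constant.
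\end{proof}

Every profile is realised by a product of Cantor sets. If $S\subset\N$ contains no two consecutive integers, let
\[
C_S=\Big\{\sum_{n\in S}\varepsilon_n2^{-n}:\ \varepsilon_n\in\{0,1\}\Big\}.
\]
For infinite $S$ this is a scaled copy of a generalised Cantor set in the sense of \cite{ORS}. Given a $d$-profile $f$, put
\[
S_i=\{n:\ n\equiv i\bmod 2,\ \ i\le2\Delta f(n)\},\qquad K_f=C_{S_1}\times\dots\times C_{S_{2d}}\subset\R^{2d}.
\]
A point of $K_f$ is specified by its \emph{free digits}, exactly $\Delta f(n)$ of which occupy the $n$th binary place. We list them in order of place, and then of coordinate. The following properties are immediate.
\begin{itemize}
\item[(K1)] $K_f$ meets exactly $2^{f(n)}$ cubes of $\cubes_n$, and these depend only on $f(0),\dots,f(n)$. Choosing the free digits at random gives a probability measure $\sigma_f$ on $K_f$ under which each of these cubes has mass $2^{-f(n)}$.
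\item[(K2)] Points of $K_f$ in different cubes of $\cubes_n$ are at least $2^{-n-1}$ apart.
\end{itemize}
In particular $K_f$ has profile $f$.

\begin{theorem}\label{banach}
Let $D$ be an additive function on compact sets with $\dL\le D\le\dA$. Then there is a unique Banach limit $\BL$ such that
\begin{equation}\label{banachformula}
D(F)=\BL\big[\log N_n(F)-\log N_{n-1}(F)\big]
\end{equation}
for every compact equi-homogeneous set $F$. Conversely, every Banach limit arises from some such $D$.
\end{theorem}

\begin{proof}
Let $F$ have the $d$-profile $f$. Then $F\times K_{f^c}$ has profile $dn$, so its lower and Assouad dimensions both equal $d$. Hence $D(F)=d-D(K_{f^c})$, and $D(F)$ depends only on $f$. Call this number $\Lambda(f)$. By Lemma \ref{profiles}, $\Lambda(f+g)=\Lambda(f)+\Lambda(g)$.

For $S\subset\N$ let $\lambda(S)=\Lambda(f)$, where $\Delta f=\mathbf 1_S$. This is a finitely additive probability measure. Let $\BL$ be integration with respect to $\lambda$. The increments of any profile are a finite sum of indicator functions, so
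\[
\Lambda(f)=\BL[\Delta f(n)].
\]
A set with profile $f(n)$ also has profile $f(n+1)-f(1)$, since the two differ by a bounded amount. So $\BL$ is shift invariant on indicator functions, whose span is dense, and $\BL$ is a Banach limit. As $\BL[b_n-b_{n-1}]=0$ for bounded $b$, Lemma \ref{profiles} gives \eqref{banachformula}. The sets $K_f$ show that $\BL$ is unique.

For the converse we maximise weighted sums of entropies, a device familiar from weighted topological pressure (Feng \& Huang \cite{FH}). Let $H_n(\mu)=-\sum_{Q\in\cubes_n}\mu(Q)\log\mu(Q)$. For $k\in\N$, a finitely supported probability vector $v$ on $\N$, and a compact set $E\subset\R^d$, put
\[
D_{v,k}(E)=\sup_\mu\sum_nv_n\,\frac{H_{n+k}(\mu)-H_n(\mu)}{k}\in[0,d],
\]
where $\mu$ ranges over probability measures on $E$. The difference $H_{n+k}-H_n$ is a conditional entropy. For a measure on a product it is therefore at most the sum of its values at the two marginals, with equality for product measures. So $D_{v,k}$ is additive.

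Let $\BL$ be a Banach limit. For each finite family $\mathcal A$ of bounded sequences and each $k$, choose $v$ with
\[
\Big|\sum_nv_n\frac{a_{n+1}+\dots+a_{n+k}}{k}-\BL[a_n]\Big|<\frac1k\qquad\text{for all }a\in\mathcal A .
\]
This is possible because $\BL$ takes the same value at $a$ and at its moving averages, and the finitely supported probability vectors are weak-$*$ dense among positive functionals of norm one. Let $D$ be the limit of $D_{v,k}$ along an ultrafilter that refines the order filter on the pairs $(\mathcal A,k)$. Then $D$ is additive. Since
\[
H_{n+k}(\mu)-H_n(\mu)\le\log\max_{Q\in\cubes_n}N_{n+k}(E\cap Q),
\]
we have $D\le\dA$, and $D(K_f)\le\BL[\Delta f(n)]$ for every profile $f$.

Now let $0<s<\dL E$. For a suitably large $l$, every ball $B_{2^{-m}}(x)$ with $x\in E$ and $m\ge0$ contains $b=\lceil2^{sl}\rceil$ points of $E$ that are $10\cdot2^{-m-l}$-separated. Iterating this with $m=0,l,2l,\dots$ gives a Cantor subset of $E$ with a natural measure $\mu$. With $t=l^{-1}\log b\ge s$, this subset meets $O(2^{tn})$ cubes of $\cubes_n$, each of mass $O(2^{-tn})$. So $H_n(\mu)=tn+O(1)$ and $D(E)\ge s$. Thus $D\ge\dL$.

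Finally, $D(K_f)\le\BL[\Delta f]$ and $D(K_{f^c})\le d-\BL[\Delta f]$, while the two left-hand sides add up to $d$. Both are therefore equalities, and the Banach limit associated with $D$ is $\BL$.
\end{proof}

The measure $\lambda$ in this proof is also the obstruction to any explicit definition.

\begin{corollary}\label{nogo}
Let $D$ be an additive function on compact sets with $\dL\le D\le\dA$. Then the function $S\mapsto D(C_{2S})$ on subsets of $\N$ does not have the Baire property. In particular $D$ is not Borel measurable on the compact subsets of $[0,1]$ with the Hausdorff metric.
\end{corollary}

\begin{proof}
By Theorem \ref{banach}, $\kappa(S)=2D(C_{2S})=2\BL[\mathbf 1_{2S}]$ is a finitely additive probability measure that vanishes on finite sets. We recall the classical reason why such a measure lacks the Baire property. If it had this property then, by the topological zero--one law (\cite{Kechris}, Theorem 8.47), it would equal a constant $c$ on a comeagre set. For $k\ge2$, each part of a generic partition of $\N$ into $k$ parts lies in this comeagre set, because the maps $\omega\mapsto\omega^{-1}(i)$ on $\{1,\dots,k\}^\N$ are continuous and open. So $2c=1=3c$, which is absurd. The last claim holds because $S\mapsto C_{2S}$ is continuous.
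\end{proof}

This argument uses no more than dependent choice. In Shelah's model \cite{Shelah}, in which every set of reals has the Baire property, there is therefore no such $D$ at all.

\section{Dimensions defined by means}

For a finite Borel measure $\nu$ on $\R^d$, with total mass $\|\nu\|$, we write
\[
I^\nu_n(x)=-\log\nu(Q_n(x)).
\]
We call $\nu$ \emph{admissible} if the sequence $I_n^\nu(x)/n$ is bounded for each $x$. Any finite measure becomes admissible, and $I_n^\nu$ can only decrease, when we add a Gaussian measure to it.

\begin{definition}
For a mean $M$ and a set $E\subset\R^d$ we define
\[
\dim_ME=\inf_\nu\ \sup_{x\in E}\ M\big[I_n^\nu(x)/n\big],
\]
where $\nu$ ranges over the admissible measures on $\R^d$.
\end{definition}

The next lemma lets us build such measures one scale at a time.

\begin{lemma}\label{weights}
Let $p_n:\cubes_n\to[0,\infty)$, $n\ge1$, be weights whose sums $P_n=\sum_Qp_n(Q)$ are finite and satisfy $\log(1+P_n)=o(n)$. Then there is an admissible $\nu$ such that
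\[
I^\nu_n(x)\le-\log p_n(Q_n(x))+o(n)\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
To a Gaussian measure add, for each $n$ and each $Q\in\cubes_n$, an atom of mass $p_n(Q)/(n^2(1+P_n))$ at the centre of $Q$.
\end{proof}

We include a proof of Cutler's formula \cite{Cutler} in the form that we need.

\begin{lemma}\label{cutler}
For every set $E$ we have $\dH E=\inf_\nu\sup_{x\in E}\liminf_nI_n^\nu(x)/n$, where $\nu$ ranges over admissible measures.
\end{lemma}

\begin{proof}
Suppose that the lower limit is less than $s$ throughout $E$. Then each point of $E$ lies in infinitely many dyadic cubes with $\nu(Q)\ge\ell(Q)^s$. At most $\|\nu\|2^{sn}$ such cubes belong to $\cubes_n$, so $\dH E\le s$.

Conversely, if $s>\dH E$ then there is a family of dyadic cubes with $\sum\ell(Q)^s<\infty$ that covers each point of $E$ infinitely often. Place mass $\ell(Q)^s$ at the centre of each, and add a Gaussian measure.
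\end{proof}

\begin{lemma}\label{chain}
Let $\mu$ be admissible on $\R^d\times\R^{d'}$ and let $\nu$ be its marginal on $\R^d$. Then $\nu$ is admissible, and for each $x\in\R^d$ there is an admissible measure $\nu_x$ on $\R^{d'}$ such that
\[
I_n^\mu(x,y)\ge I^\nu_n(x)+I_n^{\nu_x}(y)-o(n)\qquad\text{for all }y\in\R^{d'} .
\]
\end{lemma}

\begin{proof}
The marginal is admissible since $I^\nu_n(x)\le I^\mu_n(x,0)$. Apply Lemma \ref{weights} to $p_n(Q)=\mu(Q_n(x)\times Q)/\nu(Q_n(x))$, for which $P_n=1$.
\end{proof}

\begin{theorem}\label{properties}
For every mean $M$ the function $\dim_M$ is additive and satisfies the slicing inequality. It is monotone and countably stable, it does not increase under Lipschitz maps, and $\dH\le\dim_M\le\dP$.
\end{theorem}

\begin{proof}
Monotonicity is clear. Given admissible measures $\nu_j$, the measure $\nu=\sum_j2^{-j}\nu_j/\|\nu_j\|$ satisfies $I_n^\nu\le I_n^{\nu_j}+O(1)$ for each $j$. This gives countable stability.

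Let $\phi:E\to\R^{d'}$ be Lipschitz and let $\nu$ be admissible. For a cube $Q'\in\cubes_n$ in $\R^{d'}$, let $p_n(Q')$ be the sum of $\nu(Q)$ over those $Q\in\cubes_n$ for which $\phi(E\cap Q)$ meets $Q'$. The sums $P_n$ are bounded, and $p_n(Q_n(\phi(x)))\ge\nu(Q_n(x))$ for $x\in E$. Lemma \ref{weights} gives $\dim_M\phi(E)\le\dim_ME$.

Lemma \ref{cutler} shows that $\dH\le\dim_M$. For bounded $E$, the weights equal to $1/N_n(E)$ on the cubes that meet $E$ give
\begin{equation}\label{boxbound}
\dim_ME\le M\big[n^{-1}\log N_n(E)\big]\le\dB E .
\end{equation}
By countable stability $\dim_M\le\dP$.

To prove the slicing inequality, let $\mu$ be admissible on $\R^d\times\R^{d'}$, let $\varepsilon>0$, and take $\nu$ and $\nu_x$ from Lemma \ref{chain}. Choose $x\in A$ with $M[I_n^\nu(x)/n]>\dim_MA-\varepsilon$. Then choose $y\in E_x$ with $M[I_n^{\nu_x}(y)/n]>\dim_ME_x-\varepsilon$. The point $(x,y)\in E$ satisfies
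\[
M\big[I_n^\mu(x,y)/n\big]\ge\dim_MA+\dim_ME_x-2\varepsilon ,
\]
and the inequality follows. In particular $\dim_M(E\times F)\ge\dim_ME+\dim_MF$. The reverse inequality holds because $I_n^{\nu\times\nu'}(x,y)=I_n^\nu(x)+I_n^{\nu'}(y)$.
\end{proof}

The remaining two lemmas of this section connect $\dim_M$ with profiles.

\begin{lemma}\label{cantor}
Let $g$ be a $d$-profile. For every admissible $\nu$ on $\R^{2d}$ there is a point $y\in K_g$ with $I_n^\nu(y)\ge g(n)-o(n)$. Consequently $\dim_MK_g=M[g(n)/n]$.
\end{lemma}

\begin{proof}
At most $\|\nu\|2^{g(n)}/n^2$ cubes of $\cubes_n$ have $\nu(Q)>n^22^{-g(n)}$. By (K1) their union has $\sigma_g$-measure at most $\|\nu\|/n^2$. By the Borel--Cantelli lemma, $\sigma_g$-almost every $y$ lies in only finitely many of these unions. This proves the first claim, and with \eqref{boxbound} the second.
\end{proof}

Given an admissible measure $\nu$ on $\R^d$, we smooth the sequence $I_n^\nu(x)$ by setting
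\begin{equation}\label{smooth}
J_n(x)=\min_{0\le k\le n}\big(\lceil I_k^\nu(x)\rceil+d(n-k)\big),\qquad f_x(n)=J_n(x)-J_0(x).
\end{equation}
The numbers $J_0(x),\dots,J_n(x)$ depend only on the cube $Q=Q_n(x)$, so we may write $J_n(Q)$.

\begin{lemma}\label{smoothing}
Each $f_x$ is a $d$-profile with $f_x(n)\le I_n^\nu(x)+O(1)$, and
\begin{equation}\label{kraft}
\sum_{Q\in\cubes_n}2^{-J_n(Q)}\le(n+1)\|\nu\| .
\end{equation}
Moreover $\dim_ME\le\sup_{x\in E}M[f_x(n)/n]$ for every $E\subset\R^d$.
\end{lemma}

\begin{proof}
We have $J_{n+1}=\min(J_n+d,\lceil I^\nu_{n+1}\rceil)$ and $\lceil I^\nu_{n+1}\rceil\ge\lceil I^\nu_n\rceil\ge J_n$. This gives the first claim. Next,
\[
2^{-J_n(x)}\le\sum_{k=0}^n\nu(Q_k(x))\,2^{-d(n-k)},
\]
and each term on the right sums to $\|\nu\|$ over the cubes of $\cubes_n$. This is \eqref{kraft}. The last claim follows from Lemma \ref{weights} with $p_n=2^{-J_n}$.
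\end{proof}

\section{Equality in the product formula}

In this section we prove that there are no other examples. Throughout the next four lemmas, $D$ is an additive function on all sets that satisfies the slicing inequality and $\dH\le D\le\dA$.

The first step is a version of the theorem of Balka \& Keleti \cite{BK1} that a compact set is a Lipschitz image of a subset of any Cantor set of sufficiently large dimension. We need uniform constants, so we give the construction.

\begin{lemma}\label{packing}
$D(E)\le\dP E$ for every set $E$.
\end{lemma}

\begin{proof}
Let $E\subset\R^d$ and $\dP E<r<s$. Write $E$ as a countable union of bounded sets of upper box-counting dimension less than $r$, and cut each of these along a fine enough dyadic grid. This gives $E=\bigcup_jE_j$ with $N_n(E_j)\le2^{rn}$ for all $n\ge0$ and all $j$.

Fix $j$. For a dyadic cube $Q$ of side at most $1$ that meets $E_j$, let $w(Q)$ be the sum of $\ell(Q')^s$ over all dyadic cubes $Q'\subset Q$ that meet $E_j$. Then $w(Q)\le W:=\sum_{n\ge0}2^{(r-s)n}$, and $w(Q)$ exceeds the total weight of the children of $Q$ by $\ell(Q)^s$. So we can choose compact intervals $T(Q)\subset[0,W]$ of length $w(Q)$ such that the intervals of the children of $Q$ lie in $T(Q)$ and are at least $2^{-d}\ell(Q)^s$ apart.

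For $x\in E_j$ take $u(x)\in\bigcap_nT(Q_n(x))$. Considering the smallest dyadic cube that contains two distinct points $x,x'\in E_j$, we see that
\[
|x-x'|^s\le C_1|u(x)-u(x')| .
\]
Let $h(n)=\lfloor sn\rfloor$, and let $\psi_j(x)$ be the point of $K_h$ whose free digits are a binary expansion of $u(x)/W$. Suppose that $\psi_j(x)$ and $\psi_j(x')$ share a cube of $\cubes_n$ but not of $\cubes_{n+1}$. Then $|u(x)-u(x')|\le W2^{-h(n)}$, while $|\psi_j(x)-\psi_j(x')|\ge2^{-n-2}$ by (K2). Hence
\[
|x-x'|\le C_2|\psi_j(x)-\psi_j(x')| ,
\]
where $C_2$ does not depend on $j$.

Now let $G=\{(x,\psi_j(x),j):\ j\in\N,\ x\in E_j\}$. Each layer of $G$ is bi-Lipschitz equivalent to a subset of $K_h$, with constants independent of $j$. A ball of radius at most $1$ meets at most three layers, so $\dA G\le s$. The sections of $G$ over the points of $E$ are non-empty and $D\ge0$, so the slicing inequality gives $D(E)\le D(G)\le s$.
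\end{proof}

\begin{lemma}\label{mean}
There is a mean $M$ such that
\begin{equation}\label{represent}
D(K_f)=M[f(n)/n]\qquad\text{for every profile }f .
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{banach} applies to the restriction of $D$ to compact sets, so $D(K_f)=\BL[\Delta f(n)]$ for some Banach limit $\BL$. Let $a$ be a bounded non-negative sequence and put $f(n)=\lfloor a_1+\dots+a_n\rfloor$. This is a profile, and $a_n-\Delta f(n)$ has bounded partial sums. So by Lemma \ref{packing}
\[
\BL[a_n]=D(K_f)\le\dB K_f=\limsup\bar a_n .
\]
Adding constants, we get $\BL[a_n]\le\limsup\bar a_n$ for every bounded $a$. Since $\bar a$ determines $a$, the formula $M[\bar a_n]=\BL[a_n]$ defines a linear functional on a subspace of the bounded sequences. It is dominated by $\limsup$, so by the Hahn--Banach theorem it extends to a mean.
\end{proof}

In the next two lemmas $M$ is any mean that satisfies \eqref{represent}. For the upper bound we attach to each point of $E$ a Cantor set that branches exactly where the measure $\nu$ does not.

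\begin{lemma}\label{upper}
$D(E)\le\dim_ME$ for every set $E$.
\end{lemma}

\begin{proof}
Let $E\subset\R^d$, let $\nu$ be admissible, and put $s=\sup_{x\in E}M[I_n^\nu(x)/n]$. With $f_x$ as in \eqref{smooth}, let
\[
Z=\{(x,y):\ x\in E,\ y\in K_{f_x^c}\}\subset\R^d\times\R^{2d}.
\]
By \eqref{represent} and Lemma \ref{smoothing}, $D(Z_x)=d-M[f_x(n)/n]\ge d-s$ for every $x\in E$. The slicing inequality gives
\[
D(Z)\ge D(E)+d-s .
\]

On the other hand, fix $Q_0\in\cubes_0$. By (K1) the cubes of $\cubes_n$ that meet $Z_x$ depend only on $Q_n(x)$, and there are $2^{dn-f_x(n)}$ of them. So, by \eqref{kraft},
\[
N_n\big(Z\cap(Q_0\times\R^{2d})\big)\le\sum_{Q\in\cubes_n,\ Q\subset Q_0}2^{dn-J_n(Q)+J_0(Q_0)}\le2^{J_0(Q_0)}\|\nu\|(n+1)2^{dn}.
\]
Hence $\dP Z\le d$, and $D(Z)\le d$ by Lemma \ref{packing}. It follows that $D(E)\le s$.
\end{proof}

For the lower bound we collect all the complementary Cantor sets that might be needed into one set $Y$. The previous lemma shows that $Y$ is small, and we will see that $E\times Y$ is large.

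\begin{lemma}\label{lower}
$D(E)\ge\dim_ME$ for every set $E$.
\end{lemma}

\begin{proof}
Let $E\subset\R^d$ and $s<\dim_ME$, so that $s<d$. Call a $d$-profile $g$ \emph{simple} if, on each block $j^2<n\le(j+1)^2$ with $j\ge0$, the increment $\Delta g(n)$ is identically $0$ or identically $d$. The simple profiles have at most $2^{\sqrt n+1}$ different restrictions to $\{0,\dots,n\}$.

For every $d$-profile $h$ there is a simple $g$ with $g(n)=h(n)+O(\sqrt n)$. Indeed, use the increment $d$ on the $j$th block if $g(j^2)<h(j^2)$, and $0$ otherwise. Then $|g(j^2)-h(j^2)|\le2dj$ by induction.

Let
\[
Y=\bigcup\big\{K_g:\ g\text{ is simple and }M[g(n)/n]\le d-s\big\}\subset\R^{2d},
\]
which is non-empty as we may take $g=0$. For $Q\in\cubes_n$ let $p_n(Q)$ be the sum of $\sigma_g(Q)$, with one simple $g$ for each restriction to $\{0,\dots,n\}$. Then $P_n\le2^{\sqrt n+1}$. By (K1), $p_n(Q_n(y))\ge2^{-g(n)}$ whenever $g$ is simple and $y\in K_g$. Lemma \ref{weights} gives $\dim_MY\le d-s$, and so by Lemma \ref{upper}
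\begin{equation}\label{Ysmall}
D(Y)\le d-s .
\end{equation}

We claim that $\dH(E\times Y)\ge d$. Let $\mu$ be an admissible measure on $\R^d\times\R^{2d}$, take $\nu$ and $\nu_x$ from Lemma \ref{chain}, and define $f_x$ from $\nu$ by \eqref{smooth}. Since $s<\dim_ME$, Lemma \ref{smoothing} provides $x\in E$ with $M[f_x(n)/n]>s$.

Choose a simple $g$ with $g(n)=dn-f_x(n)+o(n)$. Then $M[g(n)/n]<d-s$, so $K_g\subset Y$. By Lemma \ref{cantor} there is $y\in K_g$ with $I_n^{\nu_x}(y)\ge g(n)-o(n)$. The point $(x,y)\in E\times Y$ therefore satisfies
\[
I_n^\mu(x,y)\ge I_n^\nu(x)+I_n^{\nu_x}(y)-o(n)\ge f_x(n)+g(n)-o(n)=dn-o(n).
\]
As $\mu$ was arbitrary, the claim follows from Lemma \ref{cutler}.

Finally, additivity and \eqref{Ysmall} give
\[
D(E)=D(E\times Y)-D(Y)\ge\dH(E\times Y)-(d-s)\ge s .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $D$ be a real-valued function on the non-empty subsets of the spaces $\R^d$, $d\ge1$. The following are equivalent:
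\begin{itemize}
\item[(i)] $D$ is additive, satisfies the slicing inequality, and $\dH\le D\le\dA$;
\item[(ii)] $D=\dim_M$ for some mean $M$.
\end{itemize}
Two means define the same dimension if and only if they agree on $(\bar a_n)$ for every bounded sequence $a$.
\end{theorem}

\begin{proof}
Theorem \ref{properties} shows that (ii) implies (i). Lemmas \ref{mean}, \ref{upper} and \ref{lower} give the converse.

Each sequence $f(n)/n$ has the form $\bar a_n$, and each $\bar a_n$ has the form $f(n)/n+c+o(1)$. So two means $M$ and $M'$ agree on all $\bar a$ exactly when they agree on all $f(n)/n$. By Lemma \ref{cantor} this holds if $\dim_M=\dim_{M'}$. Conversely, if it holds then $M'$ satisfies \eqref{represent} for $D=\dim_M$, and Lemmas \ref{upper} and \ref{lower} give $\dim_M=\dim_{M'}$.
\end{proof}

The slicing inequality cannot simply be omitted. Take a $1$-profile $f$ with $\limsup f(n)/n=1$ and $\liminf f(n)/n=0$, and means with $M_1[f(n)/n]=1$ and $M_2[f(n)/n]=0$. Then $\frac12(\dim_{M_1}+\dim_{M_2})$ is additive and lies between $\dH$ and $\dP$. It equals $\frac12$ on $K_f$ and on $K_{f^c}$, but $1$ on their union, so it is not of the form $\dim_M$. We do not know whether countable stability could replace the slicing inequality in (i).

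To summarise, the product formula and the slicing inequality can hold together for all sets, and a dimension that satisfies both is determined by its values on generalised Cantor sets. These values amount to a choice of average over scales, and by Corollary \ref{nogo} that choice can never be made measurably.

\appendix
\section{H\"older maps and self-affine carpets}

We say that $D$ is \emph{H\"older stable} if $D(\phi(E))\le D(E)/\alpha$ whenever $\phi$ is $\alpha$-H\"older on $E$, with $0<\alpha\le1$. We call a mean \emph{dilation invariant} if
\begin{equation}\label{dilation}
M\big[f(\lceil tn\rceil)/n\big]=t\,M\big[f(n)/n\big]\qquad\text{for all profiles }f\text{ and all }t>0 .
\end{equation}
Such means exist. Let $M[a_n]$ be the limit of $(\ln N)^{-1}\sum_{n\le N}a_n/n$ along a free ultrafilter. Comparison with integrals gives
\[
\sum_{n\le N}\frac{f(\lceil tn\rceil)}{n^2}=t\sum_{n\le N}\frac{f(n)}{n^2}+O(1),
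\]
and \eqref{dilation} follows.

\begin{theorem}\label{holder}
The dimension $\dim_M$ is H\"older stable if and only if $M$ is dilation invariant. In that case it agrees with the Hausdorff dimension on every Bedford--McMullen carpet.
\end{theorem}

\begin{proof}
Suppose that \eqref{dilation} holds. Let $\phi$ be $\alpha$-H\"older on $E$, let $\nu$ be admissible, and put $m=\lceil n/\alpha\rceil$. For $Q'\in\cubes_n$ let $p_n(Q')$ be the sum of $2^{-J_m(Q)}$ over those $Q\in\cubes_m$ for which $\phi(E\cap Q)$ meets $Q'$. Each $Q$ is counted boundedly often, so $P_n=O(n)$ by \eqref{kraft}. Lemma \ref{weights} gives $\nu'$ with
\[
I_n^{\nu'}(\phi(x))\le f_x(\lceil n/\alpha\rceil)+o(n)\qquad\text{for }x\in E .
\]
By \eqref{dilation} and Lemma \ref{smoothing}, $\dim_M\phi(E)\le\alpha^{-1}\sup_{x\in E}M[I_n^\nu(x)/n]$, as required.

Conversely, suppose that $\dim_M$ is H\"older stable. Let $f$ be a profile, let $t\ge1$, and put $g(n)=f(\lceil tn\rceil)$. By (K2) the map from $K_f$ onto $K_g$ that preserves the sequence of free digits is $(1/t)$-H\"older. Lemma \ref{cantor} gives `$\le$' in \eqref{dilation}, and the same inequality for $f^c$ gives `$\ge$'. For $t<1$, apply this case to $g$ and $1/t$.

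Now let $E$ be a carpet on a grid with $b_1$ columns and $b_2>b_1$ rows, with $r_i$ rectangles chosen in column $i$. Put $\theta=\log b_1/\log b_2$. McMullen \cite{McMullen} showed that $s=\dH E$ satisfies $b_1^s=\sum_ir_i^\theta$. Following him, give each chosen rectangle in column $i$ the probability $r_i^{\theta-1}b_1^{-s}$.

Let $x\in E$ have a coding with columns $i_1,i_2,\dots$, and put $A(k)=\sum_{j\le k}\log r_{i_j}$. Fixing the first $k$ column digits and the first $\lfloor\theta k\rfloor$ row digits defines an approximate square around $x$. Its sides are comparable to $b_1^{-k}$ and its mass is
\[
b_1^{-sk}\,2^{\theta A(k)-A(\lfloor\theta k\rfloor)} .
\]
Take $k=\lceil n/\log b_1\rceil$, and let $p_n(Q)$ be the total mass of the approximate squares of generation $k$ that meet $Q$. The sums $P_n$ are bounded, so Lemma \ref{weights} gives $\nu$ with
\[
I_n^\nu(x)\le sn-\theta A(k)+A(\lfloor\theta k\rfloor)+o(n)\qquad\text{for all }x\in E .
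\]
Since $\lfloor A\rfloor$ is a profile, \eqref{dilation} shows that the two middle terms cancel after we divide by $n$ and apply $M$. Hence $\dim_ME\le s$, and $\dim_ME\ge s$ by Theorem \ref{properties}.
\end{proof}

\end{document}
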